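\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\begin{center}
{\bf Brownian motion killed on a bounded set:\\ the transition density without spatial constraint}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it AMS Subject classification}: Primary 60J65; Secondary 35K08, 35K20

\noindent{\it key words}: heat kernel; exterior domain; Brownian bridge; escape probability

\begin{abstract}
Let $p^A_t(x,y)$ be the transition density of Brownian motion in $\R^d$, $d\ge2$, killed on a bounded Borel set $A$, and let $h_v(x)$ be the probability that Brownian motion with drift $v$ started at $x$ never hits $A$. We prove that
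$p^A_t(x,y)\sim h_v(x)h_{-v}(y)p_t(y-x)$ as $t\to\infty$, where $p_t$ is the free kernel and $v=(y-x)/t$ (in the plane $|v|$ is not allowed to drop below $t^{-1/2}$). Asymptotic forms were previously known for $|x|\vee|y|=O(t)$. Ours holds uniformly with no bound on $|x|$ and $|y|$, and its relative error has the optimal order in every dimension. If the boundary is Lipschitz, it is also uniform up to the boundary. We evaluate $h_v$ for small $v$ and general $A$, and for large $v$ when $A$ is a ball.
\end{abstract}

\section{Introduction and main results}

Let $A\subset\R^d$, $d\ge2$, be a bounded non-polar Borel set. Write $A^r$ for the set of its regular points and $\Om_A$ for the unbounded fine component of $\R^d\setminus A^r$. Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and let $p^A_t(x,y)$ be the transition density of Brownian motion killed on $A$, which is symmetric and positive on $\Om_A\times\Om_A$. The ratio
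\[
\Pi_t(x,y)=p^A_t(x,y)/p_t(y-x)
\]
is the probability that the Brownian bridge from $x$ to $y$ avoids $A$ during $(0,t)$. We determine its asymptotic form as $t\to\infty$ with no constraint on the sizes of $x$ and $y$.

For $d\ge3$ let $u_A(x)$ be the probability of never hitting $A$. For $d=2$ let $e_A$ be the Green function of $\Om_A$ with pole at infinity, $e_A(x)\sim\log|x|$. Collet, Mart\'inez and San Mart\'in \cite{CMS} showed, for compact $A$ and for $x,y$ in a compact set, that $\Pi_t$ is asymptotic to $4e_A(x)e_A(y)/(\log t)^2$ if $d=2$ and to $u_A(x)u_A(y)$ if $d\ge3$. Uchiyama \cite{U} extended this to $|x|\vee|y|=O(t)$, for points at distance at least $\e$ from $A^r$. For $d=2$ and $|x|\le|y|=O(t)$ his main theorem reads
\begin{equation}\label{U}
\Pi_t(x,y)\sim\begin{cases}
4e_A(x)e_A(y)/(\log t)^2&\text{if } |y|=O(\sqrt t),\\
e_A(x)/\log(t/|y|)&\text{if } \sqrt t<|y|=o(t),\ |x||y|=O(t),\\
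1&\text{if } t=O(|x||y|),\ |x|\to\infty.
\end{cases}
\end{equation}
He treats the case $|x|\asymp1$, $|y|\asymp t$ separately. For $|y|/t\to\infty$ he obtains upper and lower bounds for a ball, with different exponents. Recently Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ} found rates of convergence on the diffusive scale, for $C^2$ obstacles satisfying a logarithmic Sobolev hypothesis. The estimates of \cite{GS,Z,GyS} are global, but their upper and lower Gaussian factors differ. They therefore do not give the order of $\Pi_t$ when $|y-x|/\sqrt t\to\infty$.

Let $U(r)$ be the open ball of radius $r$ about the origin and $D$ the closed unit ball. By scaling we assume throughout that $A\subset D$. Under $P^v_x$ the process $(B_s)$ is Brownian motion with drift $v$ started at $x$, and $P_x=P^0_x$. Put $\sigma_A=\inf\{s>0:B_s\in A\}$, $\tau_r=\inf\{s\ge0:|B_s|\ge r\}$, $\tau=\tau_2$ and
\[
h_v(x)=P^v_x[\sigma_A=\infty].
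\]
For $M\ge1$ let $\Om_A(M)$ be the set of $x\in\Om_A$ such that either $|x|\ge2$ or
\begin{equation}\label{acc}
P_x[\sigma_A>s]\le e^{M/s}P_x[\tau<\sigma_A\wedge s]\qquad(0<s\le1).
\end{equation}
Finally put
\[
\eta_2(t)=\frac1{\log t},\quad \eta_3(t)=\frac1{\sqrt t},\quad \eta_4(t)=\frac{\log t}t,\quad \eta_n(t)=\frac1t\quad(n\ge5).
\]

\begin{thm}\label{T1}
Let $v=(y-x)/t$, except that if $d=2$ and $|y-x|<\sqrt t$, $v$ is any vector of length $t^{-1/2}$. As $t\to\infty$, uniformly for $x,y\in\Om_A(M)$,
\begin{equation}\label{main}
p^A_t(x,y)=h_v(x)\,h_{-v}(y)\,p_t(y-x)\big(1+O(\eta_d(t))\big).
\end{equation}
The implied constants depend only on $d$ and $M$. If $|v|\ge1$, then $\eta_d$ may be replaced by $\eta_{d+1}$. The uniform error $O(\eta_d(t))$ cannot be replaced by $o(\eta_d(t))$, even when $A=D$.
\end{thm}

The next proposition shows that $\Om_A(M)$ contains all the points allowed in \cite{U}, that it is the whole domain for regular obstacles, and that some such restriction is necessary in general.

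\begin{prop}\label{P1}
{\rm(i)} For each $\e>0$ there is $M$ such that $\Om_A(M)$ contains every $x\in\Om_A$ at distance at least $\e$ from $A^r$.

{\rm(ii)} Let $A$ be compact and let the unbounded component $\Om$ of its complement be inner uniform (for instance, Lipschitz). Then $\Om\subset\Om_A(M)$ for some $M$.

{\rm(iii)} There is a compact $A$ for which \eqref{main}, even with error $o(1)$, does not hold uniformly for $x,y\in\Om_A$.
\end{prop}

Theorem \ref{T1} reduces the problem to the single stationary function $h_v$. For small $v$ this function is given by the classical ones.

\begin{thm}\label{T2}
As $k=|v|\to0$, uniformly for $x\in\Om_A(M)$,
\[
h_v(x)=\begin{cases}\Big(1\wedge\dfrac{e_A(x)}{\log(1/k)}\Big)\Big(1+O\Big(\dfrac1{\log(1/k)}\Big)\Big)&\text{if } d=2,\\[3mm]
u_A(x)(1+O(k))&\text{if } d\ge3.\end{cases}
\]
\end{thm}

Thus if $d=2$ and $k=(|y-x|\vee\sqrt t)/t\to0$, then
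\begin{equation}\label{plane}
\Pi_t(x,y)=\Big(1\wedge\frac{e_A(x)}{\log(1/k)}\Big)\Big(1\wedge\frac{e_A(y)}{\log(1/k)}\Big)\Big(1+O\Big(\frac1{\log(1/k)}\Big)\Big).
\end{equation}
This formula, with \eqref{far} below when $k\asymp1$, contains all three cases of \eqref{U}. In the first case its error is $O(1/\log t)$, against $O(\log\log t/\log t)$ in \cite[Theorem 3]{U}. For $d\ge3$ we shall deduce that, for large $t$ and all $x,y\in\Om_A(M)$,
\begin{equation}\label{cgq}
|p^A_t(x,y)-u_A(x)u_A(y)p_t(y-x)|\le Cu_A(x)u_A(y)\,t^{-d/2-1/2}.
\end{equation}
In \cite{CGQ} such a bound is proved with the factor $t^{-d/2-\gamma(y)}$, and it is conjectured that $\gamma>0$ can be taken independent of $y$. By \eqref{cgq} and Proposition \ref{P1}(ii) this is true with $\gamma=1/2$, and the logarithmic Sobolev hypothesis is not needed.

For large $v$ the function $h_v$ depends on the shape of $A$. We evaluate it for $A=D$. Let $k=|v|$ and $r=|x|>1$, let $\psi\in[0,\pi]$ be the angle between $x$ and $-v$, and put
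\[
L=\sqrt{r^2-1},\quad \theta=\arcsin(1/r)-\psi,\quad H=L+\theta-r\cos\psi,\quad \kappa=(k/2)^{1/3},
\]
and $\mu=\frac d2-1$. The ray from $x$ in the direction $v$ meets $D$ exactly when $\theta\ge0$. In that case the shortest detour runs along the sphere for a length $\theta$ and exceeds the ray by $H$. With $-a_1>-a_2>\cdots$ the zeros of the Airy function, set
\[
\Xi(s)=s\sum_{j\ge1}\frac{e^{-a_js}}{\Ai'(-a_j)^2}\quad(s>0),\qquad \Xi(0)=1 .
\]

\begin{thm}\label{T3}
Let $A=D$ and $\e>0$. As $k\to\infty$, uniformly for $r\ge1+\e$, the following hold.

{\rm(i)} If $\theta\ge0$, then $h_v(x)\sim\Xi(\kappa\theta)\,e^{-kH}J$, where, with $z\in\R^{d-1}$,
\[
J=\Big(\frac{k\psi}{2\pi r\sin\psi}\Big)^{\mu}\sqrt{\frac k{2\pi L}}\int_{|z|>1}e^{-k[\theta(|z|-1)+(|z|-1)^2/2L+\psi(|z|-z_1)]}\,dz .
\]

{\rm(ii)} If $\theta<0$, put $x_1=r\cos\psi$. Then $h_v(x)\to1$ for $x_1\le0$, and
\[
h_v(x)\sim P\big[\,|x'+\sqrt{x_1/k}\,Z|>1\big]\qquad\text{for }x_1>0,
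\]
where $x'$ is the projection of $x$ on $v^\perp$ and $Z$ is a standard Gaussian vector in $v^\perp$.
\end{thm}

If $|x|\le|y|$ and $|v|,t\to\infty$, then $h_{-v}(y)\to1$ by \eqref{far}. So Theorem \ref{T3} gives the asymptotic form of $\Pi_t(x,y)$ itself, in place of the bounds in \cite[Theorem 2 and Section 3.4]{U}. For example, if $r$, $\psi>0$ and $\theta>0$ are fixed,
\[
\Pi_t(x,y)\sim\frac{\kappa\,\exp\{-kH-a_1\kappa\theta\}}{\Ai'(-a_1)^2\sqrt{2\pi kL}\,(r\sin\psi)^\mu},
\]
however fast $k=|y-x|/t$ grows. We do not evaluate $h_v$ for large $v$ when $A$ is not a ball, or when $r\downarrow1$.

\medskip\noindent{\sc Remark 1.} It is observed in \cite{CMS} that $\Pi_t(x,y)\sim P_x[\sigma_A>t]P_y[\sigma_A>t]$ on compact sets. According to \cite{U}, this persists somewhat beyond the parabolic regime, but not necessarily further. By \eqref{late} below, $h_v(x)$ may be replaced by $P^v_x[\sigma_A>t]$ in \eqref{main}. The product rule therefore holds everywhere, once the two motions are given the drifts $\pm v$.

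\medskip
We prove Theorem \ref{T1} by comparing the two ends of the bridge with independent Brownian motions with drifts $\pm v$. The difficulty is that $h_v(x)$ can be exponentially small in $|v|$, which is not bounded in terms of $t$, so all errors must be measured relative to it. We show that, even when conditioned on this rare event, the path gets clear of $A$ without straying far from the line $x+sv$. Restarting the motion once it is clear of $A$ is also the idea of \cite{U}, where the exit time from a large disc is used. The asymptotics of hitting densities on which \cite{U} relies are not needed for \eqref{main}.

The expansion behind Theorem \ref{T3} is the real analogue of the creeping wave series of diffraction theory (see \cite{F}). The role of the Airy zeros is known for short-time heat kernels at a concave boundary \cite{H} and for a Brownian bridge forced over a semicircle \cite{FS}. What we add is uniformity in $x$, across the edge of the shadow and out to infinity.

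Theorem \ref{T1} and Proposition \ref{P1} are proved in Section 2, Theorem \ref{T2} in Section 3 and Theorem \ref{T3} in Section 4. The results that we quote are stated in Section 5.

\section{Asymptotic form for arbitrary $x$ and $y$}

We write $\sigma=\sigma_A$, $k=|v|$ and $\hat v=v/k$. Under $P^v_x$ the process $W_s=B_s-x-sv$ is a standard Brownian motion. Up to a finite stopping time $S$,
\begin{equation}\label{gir}
dP^v_x/dP_x=\exp\{v\cdot(B_S-x)-k^2S/2\}.
\end{equation}
Let $h^D_v\le h_v$ be the escape probability for the obstacle $D$. By \eqref{gir} and the Laplace transform of $\sigma_D$, for $|z|>1$ and $k>0$,
\begin{equation}\label{bes}
1-h^D_v(z)=e^{\vartheta k-v\cdot z}\,|z|^{-\mu}K_\mu(k|z|)/K_\mu(k)\quad\text{with }|\vartheta|\le1 .
\end{equation}

Fix a small $k_0\in(0,\frac12]$, to be chosen in Lemma \ref{L2}(ii). Put
\[
n=d+1\ \text{ if }k\ge k_0,\qquad n=d\ \text{ if }k<k_0 .
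\]
When $n=2$ we assume $k\ge t^{-1/2}$, as in Theorem \ref{T1}. We shall prove \eqref{main} with the error $O(\eta_n(t))$. In Sections 2.1 and 2.2, $t$ is large and the constants $c,C$ depend only on $d$ and $M$.

\subsection{Hitting and escape estimates}

Put $q(s)=s^{1-n/2}$ if $n\ge3$, and $q(s)=(1\wedge\sqrt{t/s})/\log(2(s\wedge t))$ if $n=2$.

\begin{lem}\label{L1}
For all $z\in\R^d$, $s\ge1$ and $u\ge0$,
\[
P^v_z\big[\,B_r\in D\text{ and }|W_r|\ge u\sqrt s\text{ for some }r\in[s,2s]\,\big]\le Cq(s)e^{-cu^2}.
\]
\end{lem}

\begin{proof}
Let $\delta=k_0/k$ if $k\ge k_0$, and $\delta=s\wedge k^{-2}$ otherwise. Then $\delta\le s$ and $k\delta\le\sqrt s$. Put $\gamma=\inf_{w\in D}\int_0^\delta P^v_w[|B_r|<3]\,dr$. We have $\gamma\ge c/k$ if $k\ge k_0$, and $\gamma\ge c$ if $k<k_0$. If $n=2$, then $P^v_w[|B_r|<3]\ge c/r$ for $1\le r\le\delta$, so $\gamma\ge c\log2\delta$.

Let $S$ be the first time $r$ as in the lemma. If $r\in[S,S+\delta]$ and $|B_r|<3$, then $|W_r-W_S|\le4+k\delta\le5\sqrt s$, and also $|W_r|\ge|z+rv|-3$. By the strong Markov property, $\gamma$ times the probability in question is therefore at most
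\begin{align*}
\int_s^{3s}P^v_z\big[|B_r|<3,\ |W_r|\ge(u-5)\sqrt s\,\big]dr
&\le Cs^{-d/2}e^{-cu^2}\int_s^{3s}e^{-c|z+rv|^2/s}dr\\
&\le Cs^{1-d/2}\Big(1\wedge\frac1{k\sqrt s}\Big)e^{-cu^2}.
\end{align*}
Divide by $\gamma$. When $n=2$ and $k^{-2}<s$, use in addition that $\sqrt a/\log2a\le C\sqrt{a'}/\log2a'$ for $1\le a\le a'$, with $a=k^{-2}$ and $a'=s\wedge t$.
\end{proof}

The lemma holds for any fixed $k_0$. A visit to $D$ before time $|z|/4k$ requires $|W|\ge|z|/2$ if $|z|\ge4$, and later visits are controlled by the lemma. Hence
\begin{equation}\label{far}
h_v(z)\to1\quad\text{if $k$ is bounded away from $0$ and }|z|/k\to\infty .
\end{equation}

Let $\beta=1$ if $n\ge3$ and $\beta=\frac12$ if $n=2$, and define
\[
\chi(s,w)=1\wedge\Big(\frac{s+|w|^2}t\Big)^\beta .
\]
Note that $\chi(s+s',w+w')\le2\chi(s,w)+2\chi(s',w')$. Splitting according to $\sigma\le1$ or $\sigma\in[2^j,2^{j+1}]$ and applying Lemma \ref{L1}, we get
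\begin{equation}\label{mom}
\sup_zE^v_z[\chi(\sigma,W_\sigma);\sigma<\infty]\le Ct^{-\beta}+C\sum_{j\ge0}\Big(1\wedge\frac{2^j}t\Big)^\beta q(2^j)\le C\eta_n(t).
\end{equation}

\begin{lem}\label{L2}
Let $|z|\ge2$.

{\rm(i)} If $n\ge3$, then $h_v(z)\ge\exp\{-C(1+k/|z|)\}$.

{\rm(ii)} If $n=2$, then $h_v(z)\ge c\log(|z|\wedge k^{-1})/\log(1/k)$.
\end{lem}

\begin{proof}
(i) Take a unit vector $\omega\perp v$ with $\omega\cdot z\ge0$, and let $N>2$. Starting from a point $w$ with $w\cdot\omega\ge N-\frac12$, a visit to $D$ at time $r$ requires $|W_r|\ge N-2$. Since $\sum_jq(2^j)<\infty$, Lemma \ref{L1} lets us fix $N$ so that $h_v(w)\ge\frac12$ for all such $w$.

Let $s_1=1\wedge(|z|/4k)$. By the Cameron--Martin formula and symmetry, the event that $|W_s-N\omega s/s_1|<\frac12$ for all $s\le s_1$ has probability at least $ce^{-N^2/2s_1}$. On this event $|B_s|>\frac34|z|-\frac12\ge1$ for $s\le s_1$, and $B_{s_1}\cdot\omega\ge N-\frac12$. This proves (i).

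(ii) The function $g(u)=e^uK_0(u)$ is decreasing, $-ug'(u)\ge c$ on $(0,1]$, and $g(k)\le C\log(1/k)$. By \eqref{bes}, $1-h_v(z)\le e^{2k}g(k|z|)/g(k)$. Hence
\[
h_v(z)\ge c\,\frac{\log(|z|\wedge k^{-1})}{\log(1/k)}-Ck ,
\]
and the last term is absorbed if $k_0$ is small enough.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{L3}
For $x\in\Om_A(M)$ there is a stopping time $\rho\le t/3$ such that
\[
P^v_x[\rho<\sigma]\le Ch_v(x),\qquad E^v_x[\chi(\rho,W_\rho);\rho<\sigma]\le C\eta_n(t)h_v(x).
\]
\end{lem}

\begin{proof}
Put $s=(1+k)^{-1}$, $\rho_0=\tau\wedge s$, $m=P^v_x[\rho_0<\sigma]$ and $\ell=|x|\vee2$. Then $|W_{\rho_0}|\le5$ and $|B_{\rho_0}|\le\ell$. We claim that
\begin{equation}\label{low}
h_v(x)\ge m\,e^{-C_1(1+k/\ell)}\quad(n\ge3),\qquad h_v(x)\ge cm/\log t\quad(n=2).
\end{equation}
For $|x|\ge2$ we have $\rho_0=0$, and this is Lemma \ref{L2}. Let $|x|<2$. The density \eqref{gir} at time $\rho_0$ lies between $e^{-5k}$ and $e^{4k}$. So by \eqref{acc},
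\[
m\le e^{4k}\big(P_x[\sigma>s]+P_x[\tau<\sigma\wedge s]\big)\le e^{C(1+k)}P^v_x[\tau<\sigma\wedge s].
\]
Applying Lemma \ref{L2} at $B_\tau$ gives \eqref{low}. We now distinguish three cases.

{\it Case $n\ge3$, $k\le\ell$.} Here $m\le Ch_v(x)$, and $\rho=\rho_0$ will do.

{\it Case $n\ge3$, $k>\ell$.} Put $N=4(C_1\vee1)$, $\rho=\rho_0+N\ell/k$ and $Z=W_\rho-W_{\rho_0}$. The Gaussian vector $Z$ is independent of the past at $\rho_0$, and its coordinates have variance $N\ell/k\le N$. Thus by \eqref{low},
\[
E^v_x[1+|Z|^2;\ \rho_0<\sigma,\ |Z|\ge N]\le Cm\,e^{-Nk/4\ell}\le Ch_v(x).
\]
If $|Z|<N$, then $B_\rho\cdot\hat v\ge(N-1)\ell-N\ge2$, and so $h_v(B_\rho)\ge1-e^{-2k}\ge\frac12$. Therefore $P^v_x[\rho<\sigma,\,|Z|<N]\le2h_v(x)$. Altogether
\[
E^v_x[1+|W_\rho|^2;\rho<\sigma]\le Ch_v(x).
\]
Since $\rho\le N+1$, both assertions follow.

{\it Case $n=2$.} Put $\rho=\rho_0+\sqrt t$. By Lemma \ref{L2}(ii), $h_v(w)\ge c$ for $|w|\ge t^{1/8}$. Given the past at $\rho_0$, the probability that $|B_\rho|<t^{1/8}$ is at most $Ct^{-1/4}$. Hence
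\[
P^v_x[\rho<\sigma]\le Ch_v(x)+Cmt^{-1/4},\qquad E^v_x[\chi(\rho,W_\rho);\rho_0<\sigma]\le Cmt^{-1/4}.
\]
We conclude by \eqref{low}.
\end{proof}

\subsection{Proof of the asymptotic formula}

Put $T=t/3$. Lemma \ref{L3}, \eqref{mom} and the strong Markov property at $\rho$ give
\begin{equation}\label{after}
E^v_x[\chi(\sigma,W_\sigma);\rho<\sigma<\infty]\le C\eta_n(t)h_v(x).
\end{equation}
Since $\chi(s,w)\ge\frac13$ for $s>T$, it follows that
\begin{equation}\label{late}
P^v_x[T<\sigma<\infty]\le C\eta_n(t)h_v(x).
\end{equation}
Define a signed measure $\lambda$ on $[0,T]\times\R^d$ by
\[
\lambda(f)=E^v_x[f(\rho,W_\rho);\rho<\sigma]-E^v_x[f(\sigma,W_\sigma);\rho<\sigma\le T].
\]
If $f(s,W_s)$, $s\le T$, is a bounded martingale, optional stopping gives
\begin{equation}\label{os}
\lambda(f)=E^v_x[f(T,W_T);\sigma>T].
\end{equation}
By Lemma \ref{L3}, \eqref{after} and \eqref{late},
\begin{equation}\label{lam}
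\lambda(1)=h_v(x)(1+O(\eta_n)),\quad|\lambda|(1)\le Ch_v(x),\quad|\lambda|(\chi)\le C\eta_nh_v(x).
\end{equation}
Primes will denote the same objects for an independent motion with law $P^{-v}_y$.

Let $X$ be the bridge from $x$ to $y$, and put $b=y-x-tv$. Then $b=0$ if $n\ge3$, and $|b|\le2\sqrt t$ if $n=2$. The law of a bridge does not depend on the drift. Hence, for $s+s'<t$, the pair $((X_r)_{r\le s},(X_{t-r})_{r\le s'})$ has density $F(s,W_s;s',W'_{s'})$ with respect to $P^v_x\otimes P^{-v}_y$, where
\[
F(s,w;s',w')=p_{t-s-s'}(b+w'-w)/p_t(b).
\]
For $s+s'\le5t/6$ we have $F\le C$ and
\begin{equation}\label{F}
|F(s,w;s',w')-1|\le C\big(\chi(s,w)+\chi(s',w')\big).
\end{equation}
Indeed, $F$ has bounded first derivatives in the variables $s/t$, $s'/t$, $w/\sqrt t$, $w'/\sqrt t$. When $b=0$ it equals $(1-\frac{s+s'}t)^{-d/2}\exp\{-|w-w'|^2/2(t-s-s')\}$.

Let $Q$ be the probability that $X$ avoids $A$ during $(0,T]\cup[t-T,t)$. The function $F$ is space-time harmonic in each of its two pairs of variables. Applying \eqref{os} twice, and then \eqref{F} and \eqref{lam}, we obtain
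\begin{equation}\label{Q}
Q=\iint F\,d\lambda\,d\lambda'=h_v(x)h_{-v}(y)(1+O(\eta_n)).
\end{equation}
If $X$ avoids $A$ during these two intervals but not during $(0,t)$, then it hits $A$ in $(T,t/2]$ or in $[t/2,t-T)$. We use $F\le C$ with $(s,s')=(t/2,T)$ and with $(s,s')=(T,t/2)$ to get
\begin{equation}\label{mid}
\begin{split}
0\le Q-\Pi_t(x,y)\le{}& CP^v_x[T<\sigma<\infty]\,P^{-v}_y[\sigma>T]\\
&+CP^v_x[\sigma>T]\,P^{-v}_y[T<\sigma<\infty].
\end{split}
\end{equation}
By \eqref{late} the right side is $O(\eta_n)h_v(x)h_{-v}(y)$. This proves \eqref{main} with the error $O(\eta_n(t))$. \qed

\subsection{Optimality of the error term}

Let $A=D$. Suppose first that $d=2$ or $3$. Take $y=N\sqrt t\,\omega$ and $x=(N+1)\sqrt t\,\omega$, with $|\omega|=1$ and $N\ge1$ fixed. Then $v=-\omega/\sqrt t$, and \eqref{bes} gives $1-h_v(x)\ge cN^{-1}\eta_d(t)$ for large $t$. On the other hand, since $F\le C$,
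\[
1-\Pi_t(x,y)\le CP^v_x[\sigma\le t/2]+CP^{-v}_y[\sigma\le t/2].
\]
Both events force $|W_\sigma|\ge N\sqrt t/2$. By Lemma \ref{L1} the right side is at most
\[
Ce^{-cN^2t}+C\sum_{1\le2^j\le t}q(2^j)e^{-cN^2t/2^j}\le Ce^{-c'N^2}\eta_d(t).
\]
For large $N$ we conclude that $\Pi_t(x,y)-h_v(x)h_{-v}(y)\ge c_N\eta_d(t)$ with $c_N>0$.

Now let $d\ge4$. Take $x=y$ fixed with $|x|=r\ge2$, so that $v=0$ and $\rho=0$, and write $h=h_0(x)$. On the support of $\lambda\otimes\lambda'$ the variables $w,w'$ are bounded, and
\[
F=1+\frac{d(s+s')-|w-w'|^2}{2t}+O\Big(\frac{(1+s+s')^2}{t^2}\Big).
\]
Insert this in \eqref{Q}, and use \eqref{mid} and Theorem A.1(ii). For $d=4$ we get
\[
h^2-\Pi_t=4ht^{-1}E_x[\sigma;\sigma\le T]+O(1/t)\asymp(\log t)/t .
\]
For $d\ge5$ we get
\[
t(\Pi_t-h^2)\to hE_x\big[|W_\sigma|^2-d\sigma;\ \sigma<\infty\big]+\big|E_x[W_\sigma;\sigma<\infty]\big|^2 .
\]
Here $P_x[\sigma<\infty]=r^{2-d}$ and $E_x[\sigma;\sigma<\infty]=r^{2-d}(r^2-1)/(d-4)$. As $r\to\infty$ the limit is therefore asymptotic to $-4r^{4-d}/(d-4)$, so it is not zero for large $r$. The proof of Theorem \ref{T1} is complete. \qed

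\subsection{Points near the boundary}

{\sc Proof of Proposition \ref{P1}.} (i) For rough $A$ there need be no tube joining $x$ to infinity, so we argue by analyticity in time. (For short-time lower bounds in general Dirichlet spaces see \cite{HR}.) Cover the relevant points $x\in U(2)$ by finitely many balls $V_i$ of radius $\e/4$ centred at such points. Let $V=\{2<|z|<3\}$ and
\[
f_i(s)=\int_{V_i}\int_Vp^A_s(z,w)\,dw\,dz .
\]
Then $f_i(1)>0$. By the spectral theorem $f_i$ extends to a holomorphic function on the right half-plane, bounded by some $m_i$. Let $0<s\le1$. In the half-plane slit along $(0,s/2]$, the slit has harmonic measure $\frac2\pi\arcsin(s/2)\ge s/\pi$ at the point $1$. The two-constants theorem gives
\[
\sup_{(0,s/2]}f_i\ge m_i\big(f_i(1)/m_i\big)^{\pi/s}.
\]
Hence $f_i(s')\ge e^{-C/s}$ for some $s'\le s/2$.

Let $x\in V_i$. The open ball of radius $\e$ about $x$ meets $A$ in a polar set, so $p^A_{s/2}(x,\cdot)\ge e^{-C/s}$ on $V_i$. Therefore $P_x[\tau<\sigma\wedge s]\ge e^{-C/s}f_i(s')\ge e^{-2C/s}$, which implies \eqref{acc}.

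(ii) We use Theorem A.2 and its notation. By doubling, $V(x,\sqrt s)$ may be replaced by $V(z,\sqrt s)$ in both bounds, at the cost of changing the constants. The triangle inequality then yields a constant $\gamma\ge1$ such that
\[
p^A_s(x,z)/\phi(x)\le Ce^{C\varrho(x,x')^2/s}\,p^A_{\gamma s}(x',z)/\phi(x')\qquad(x,x',z\in\Om).
\]
Fix $x_0$ with $|x_0|=3$. The distance $\varrho(x,x_0)$ is bounded for $x\in\Om\cap U(2)$, because the point $x_R$ of Theorem A.2 lies outside $U(2)$ when $R$ is a large constant. Integrating in $z$, we obtain for $s\le1$
\begin{gather*}
P_x[\sigma>s]\le e^{C/s}\phi(x)/\phi(x_0),\\
P_x[\sigma>s,|B_s|>2]\ge e^{-C/s}\frac{\phi(x)}{\phi(x_0)}P_{x_0}[\sigma>s/\gamma,\ |B_{s/\gamma}|>2].
\end{gather*}
The last probability is bounded below, and \eqref{acc} follows.

(iii) Take disjoint closed balls $V_j\subset D$ with centres $x_j$, shrinking to the origin. Let $A=\{0\}\cup\bigcup_j(\partial V_j\setminus O_j)$, where $O_j$ is an open cap of $\partial V_j$. Then $\Pi_j(x_j,x_j)$ has a positive lower bound that does not depend on the caps, given by the paths that stay inside $V_j$. But $\sup_{|v|\le1}h_v(x_j)\to0$ as $O_j$ shrinks. So the caps can be chosen to make $\Pi_j(x_j,x_j)/h_v(x_j)h_{-v}(x_j)\to\infty$. \qed

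\section{Explicit forms in the regime $|y-x|=o(t)$}

Here $k$ is small, and constants may depend on $A$. Let $r\ge2$ and $x\in\Om_A(M)\cap U(r)$. The Markov property at $\tau\wedge1$ and \eqref{acc} give
\begin{equation}\label{exit}
E_x[\tau_r;\tau_r<\sigma]\le(1+r^2)P_x[\tau\wedge1<\sigma]\le Cr^2P_x[\tau<\sigma].
\end{equation}

\subsection{Case $d=2$}

Put $\Lambda=\log(1/k)$. We have $K_0(u)=\log(1/u)+O(1)$ for $u\le1$, and $e^uK_0(u)=O(1)$ for $u\ge1$. So \eqref{bes} yields
\begin{equation}\label{out}
h^D_v(z)=\big(\Lambda\wedge\log|z|+O(1)\big)/\Lambda\qquad(|z|>1).
\end{equation}
Let $m=\sup_{|w|=1}h_v(w)$, so that $h^D_v\le h_v\le h^D_v+m$ outside $D$. The function $w\mapsto P_w[\sigma<\tau]$ is positive and lower semicontinuous on $U(2)$, hence bounded below on $D$. By \eqref{gir} the same is true of $P^v_w[\sigma<\tau]$, uniformly for small $k$. Thus $m\le(1-c)(C/\Lambda+m)$, that is, $m=O(1/\Lambda)$. Consequently \eqref{out} holds for $h_v$ as well. By Theorem A.1(i) this proves Theorem \ref{T2} for $|x|\ge r:=k^{-1/2}$.

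For $|x|<r$, \eqref{out} gives $h_v(x)=P^v_x[\tau_r<\sigma](\frac12+O(1/\Lambda))$. From $\partial U(2)$ the probability of reaching $\partial U(r)$ before $D$ is $\log2/\log r$. So \eqref{exit} gives
\[
k^2E_x[\tau_r;\tau_r<\sigma]\le Ck\Lambda P_x[\tau_r<\sigma].
\]
Hence, by \eqref{gir} and Theorem A.1(i),
\[
P^v_x[\tau_r<\sigma]=P_x[\tau_r<\sigma](1+O(\sqrt k))=2e_A(x)\Lambda^{-1}(1+O(1/\Lambda)).
\]
This proves Theorem \ref{T2} for $d=2$. \qed

\subsection{The higher dimensions}

Let $|z|\ge2$, so that $u_A(z)\ge\frac12$. If $|z|\ge1/k$, then $1-u_A(z)\le k$. Also $1-h_v(z)\le e^{2k}|z|^{-\mu-1/2}\le Ck$ by \eqref{bes}, since $\sqrt u\,e^uK_\mu(u)$ is non-increasing for $\mu\ge\frac12$. If $|z|<1/k$, then \eqref{gir} at time $\sigma$ gives
\[
|h_v(z)-u_A(z)|\le Ck|z|\,P_z[\sigma<\infty]+CE_z[1\wedge k^2\sigma;\sigma<\infty]\le Ck,
\]
where we used \eqref{mom} with zero drift and $t=k^{-2}$. For $|x|<2$, apply this at $B_\tau$ and use \eqref{gir}, \eqref{exit} and $P_x[\tau<\sigma]\le2u_A(x)$. The proof of Theorem \ref{T2} is complete.

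For every $k$, \eqref{gir} at time $\tau$ shows that $h_v(x)\le2e^{4k}u_A(x)$. Theorems \ref{T1} and \ref{T2} therefore bound the left side of \eqref{cgq} by
\[
Cu_A(x)u_A(y)(k+\eta_d(t))\,e^{8k}\,t^{-d/2}e^{-k^2t/2}.
\]
Taking the supremum over $k$ gives \eqref{cgq}. \qed

\section{Explicit forms for a ball in the regime $|y-x|/t\to\infty$}

In this section $A=D$, $k$ is large and $r\ge1+\e$. Constants may depend on $\e$.

\subsection{An eigenfunction expansion}

Consider $-(\xi\partial_\xi)^2+\xi^2$ on $L^2((k,\infty),d\xi/\xi)$, with the Dirichlet condition at $k$. It has discrete spectrum $k^2<\nu_1^2<\nu_2^2<\cdots$ and eigenfunctions $K_{i\nu_j}$. Put $\nu_0=k$ and
\[
N(\nu)=\frac{2\nu\sinh\pi\nu}{\pi^2},\qquad \frac1{w_j}=N(\nu_j)\int_k^\infty K_{i\nu_j}(\xi)^2\frac{d\xi}\xi .
\]

\begin{lem}\label{L4}
As $k\to\infty$ the following hold.

{\rm(a)} For fixed $j$, $\nu_j=k+\kappa a_j+o(1)$ and $w_j\sim\kappa/\Ai'(-a_j)^2$.

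{\rm(b)} If also $j\to\infty$, then $w_j\sim\nu_j-\nu_{j-1}$.

{\rm(c)} For all $j\ge1$, $w_j\le C(\nu_j-\nu_{j-1})\le C'\kappa$.
\end{lem}

\begin{proof}
We use Theorem A.3. Put $S(\nu)=\int_k^\nu\arccosh(u/k)\,du$, which equals $\frac23\nu\,\zeta(k/\nu)^{3/2}$. By Sturm's oscillation theorem $k$ is the $j$-th largest zero of $K_{i\nu_j}$. Hence, uniformly in $j$,
\begin{equation}\label{quant}
S(\nu_j)=\tfrac23a_j^{3/2}+O(1/k).
\end{equation}
For $u=O(\kappa)$ we have $S(k+u)=\frac23(u/\kappa)^{3/2}(1+O(u/k))$. This gives the first part of (a).

Let $\varphi(\zeta)=2\zeta/(1-z^2)$. This function is positive and smooth, with $\varphi(0)=2^{1/3}$. It is bounded for $\zeta\le0$, and $|\varphi'|\le C\varphi/(1+\zeta)$ for $\zeta\ge0$. Write $\nu=\nu_j$ and $y_j=\nu^{2/3}\zeta(k/\nu)$. Theorem A.3 and a change of variable give, uniformly in $j$,
\[
\frac1{w_j}\sim\nu^{-1/3}\int_{-\infty}^{y_j}\varphi(\nu^{-2/3}y)\Ai(-y)^2\,dy .
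\]
For fixed $j$ this is asymptotic to $\kappa^{-1}\int_{-a_j}^\infty\Ai^2=\kappa^{-1}\Ai'(-a_j)^2$, which proves (a).

As $y\to\infty$, $\pi\sqrt y\,\Ai(-y)^2=\sin^2(\frac23y^{3/2}+\frac\pi4)+o(1)$. If $j\to\infty$, an integration by parts using the bound on $\varphi'$ allows us to replace $\sin^2$ by $\frac12$. Thus
\[
\frac1{w_j}\sim\int_0^{\zeta(k/\nu)}\frac{\varphi(\zeta)}{2\pi\sqrt\zeta}\,d\zeta=\frac1\pi\int_{k/\nu}^1\frac{dz}{z\sqrt{1-z^2}}=\frac{S'(\nu_j)}\pi .
\]
By \eqref{quant}, $S(\nu_j)-S(\nu_{j-1})\to\pi$. Since $S$ is convex, $S'$ is concave and both vanish at $k$,
\[
1\ge\frac{S'(\nu_{j-1})}{S'(\nu_j)}\ge\frac{\nu_{j-1}-k}{\nu_j-k}\ge\frac{S(\nu_{j-1})}{S(\nu_j)}\to1 .
\]
This proves (b). Finally (c) follows from (a), (b), \eqref{quant} and $S'(\nu_j)\ge S'(\nu_1)\ge c/\kappa$.
\end{proof}

Shifting the contour in $K_{i\nu}(\xi)=\frac12\int_\R e^{-\xi\cosh s+i\nu s}ds$ gives
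\begin{equation}\label{crude}
|K_{i\nu}(\xi)|\le e^{-\nu\alpha}K_0(\xi\cos\alpha)\qquad(0\le\alpha<\pi/2).
\end{equation}
Let $G_\nu(\psi)$ be the Green function of Theorem A.4, with its pole at $\hat v$.

\begin{lem}\label{L5}
If $\psi<\pi/2$, then $h_v(x)=\sum_{j\ge1}w_jf(\nu_j)$, where
\[
f(\nu)=e^{kr\cos\psi}(kr)^{-\mu}(2\pi)^{d/2}N(\nu)G_\nu(\psi)K_{i\nu}(kr).
\]
\end{lem}

\begin{proof}
By \eqref{gir}, $e^{v\cdot x}h_v(x)$ solves $\Delta u=k^2u$, vanishes on $\partial D$, and differs from $e^{v\cdot x}$ by a bounded function. For $\xi>k$ and $|\omega|=1$ put $\tilde h(\xi,\omega)=\xi^\mu e^{\xi\hat v\cdot\omega}h_v(\xi\omega/k)$. Let $Y$ be a spherical harmonic of degree $l$, and $a=l+\mu$. The Funk--Hecke formula gives
\[
\int\tilde h\,Y\,d\omega=(2\pi)^{d/2}Y(\hat v)R(\xi),\qquad R(\xi)=I_a(\xi)-\frac{I_a(k)}{K_a(k)}K_a(\xi).
\]
Both $R$ and $K_{i\nu_j}$ vanish at $k$, and $\xi(R'K_{i\nu_j}-RK'_{i\nu_j})\to1$ as $\xi\to\infty$. By Lagrange's identity,
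\[
\int_k^\infty RK_{i\nu_j}\frac{d\xi}\xi=\frac1{a^2+\nu_j^2}.
\]
Now $a^2+\nu_j^2$ is the eigenvalue of $-\Delta_{S^{d-1}}+\mu^2+\nu_j^2$ on $Y$. Hence
\[
\int_k^\infty\tilde h(\xi,\omega)K_{i\nu_j}(\xi)\frac{d\xi}\xi=(2\pi)^{d/2}G_{\nu_j}\qquad(\omega\ne\hat v).
\]
Fubini's theorem applies here because $\int\tilde h\,d\omega\le CI_\mu(\xi)$ and $I_\mu K_{i\nu_j}=O(1/\xi)$. For $\psi<\pi/2$ the function $\tilde h(\cdot,\omega)$ belongs to $L^2(d\xi/\xi)$, and the asserted series is its eigenfunction expansion. The series converges locally uniformly, by Lemma \ref{L4}(c), Theorem A.4 and \eqref{crude} with $\alpha>\psi$.
\end{proof}

\subsection{Case $\theta\ge0$}

With $\Psi$ as in Theorem A.4, put for $u\ge0$
\begin{gather*}
b(u)=(k+u)^{2\mu}\Psi((k+u)\psi),\qquad C_*=\frac{e^{-kH}}{\sqrt{2\pi kL}}\Big(\frac\psi{2\pi kr\sin\psi}\Big)^\mu,\\
g(u)=C_*b(u)e^{-\theta u-u^2/2kL},\qquad 1/\ell=\theta+(kL)^{-1/2}.
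\end{gather*}
In polar coordinates with $k|z|=k+u$ we see that $\int_0^\infty g=e^{-kH}J$. The function $\Psi$ is decreasing, $\Psi(s)\asymp(1+s)^{-\mu}$ and $|\Psi'|\le C\Psi/(1+s)$. Hence $|b'|\le Cb/(k+u)$, and
\begin{equation}\label{b}
b(u)\le b(0)(1+u/k)^{2\mu},\qquad b(u)\le Cb(\ell)(1+u/\ell)^{2\mu}.
\end{equation}

We first show that, for each fixed $R>0$,
\begin{equation}\label{fg}
f(k+u)\sim g(u)\quad\text{uniformly for }0\le u\le R\sqrt{kL}.
\end{equation}
In this range $\nu=k+u$ satisfies $k^2r^2-\nu^2\sim k^2L^2$, and $\nu/kr$ stays away from $1$. Theorems A.3 and A.4 give $f(\nu)\sim C_*b(u)e^{kH-\Phi(\nu)}$, where
\[
\Phi(\nu)=\sqrt{k^2r^2-\nu^2}+\nu\arcsin(\nu/kr)-\nu\psi-kr\cos\psi .
\]
We have $\Phi(k)=kH$, $\Phi'(k)=\theta$, $\Phi''(k)=1/kL$ and $\Phi'''=O(\nu/(kL)^3)$. The cubic remainder in Taylor's formula thus tends to zero, and \eqref{fg} follows.

Next apply \eqref{crude} with $\alpha=\arcsin(1/r)+\delta$, where $\delta=(kL)^{-1/2}$. Since
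\[
kr\cos\alpha\ge kL-\tfrac12-k\delta\ge ckL,
\]
we get $|f(k+u)|\le CC_*b(u)e^{-u/\ell}$ for all $u\ge0$. By Lemma \ref{L4}(c), for every $m\ge0$,
\begin{equation}\label{tail}
\sum_{j>m}w_j|f(\nu_j)|\le CC_*\int_{\nu_m-k}^\infty b(u)e^{-u/\ell}du .
\end{equation}

To prove Theorem \ref{T3}(i), it suffices to consider sequences along which $\kappa\theta$ has a limit in $[0,\infty]$.

Suppose first that the limit is positive. Then $\theta k\to\infty$ and $\theta^2kL\to\infty$, so $\int_0^\infty g\sim C_*b(0)/\theta$. For fixed $j$, Lemma \ref{L4}(a) and \eqref{fg} give
\[
w_jf(\nu_j)\sim C_*b(0)\,\kappa\,e^{-a_j\kappa\theta}/\Ai'(-a_j)^2 .
\]
By \eqref{tail} and \eqref{b}, the terms with $j>m$ contribute at most $CC_*b(0)\theta^{-1}e^{-a_m\kappa\theta}$. For large $m$ this is an arbitrarily small multiple of the first term. The same holds for the series defining $\Xi(\kappa\theta)$. Thus $h_v(x)\sim\Xi(\kappa\theta)\int_0^\infty g$.

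Suppose now that $\kappa\theta\to0$. Then $\ell/\kappa\to\infty$, and integration over $[\ell/2,\ell]$ shows that $\int_0^\infty g\ge cC_*b(\ell)\ell$. For fixed $m$ the terms with $j\le m$ are $O(C_*b(\ell)\kappa)$, hence negligible. By \eqref{tail} and \eqref{b}, the terms with $\nu_j-k>R\ell$ contribute at most
\[
CC_*b(\ell)\ell\int_{R-1}^\infty(1+s)^{2\mu}e^{-s}ds .
\]
The corresponding parts of $\int_0^\infty g$ obey the same bounds. By Lemma \ref{L4}(b), (c) and \eqref{fg}, the remaining terms form a Riemann sum for $\int_0^{R\ell}g$, up to a factor that is close to $1$ when $m$ is large. Its mesh is $O(\kappa)$, and on its range $|g'/g|\le C/k+CR/\ell=o(1/\kappa)$. Hence $h_v(x)\sim\int_0^\infty g$. Finally $\Xi(0+)=1$, because $\Ai'(-a_j)^{-2}\sim\pi a_j^{-1/2}\sim a_j-a_{j-1}$. This proves (i). \qed

\subsection{Case $\theta<0$}

If $x_1\le\e/2$, then $|x+sv|\ge1+c(1+ks)$ for all $s\ge0$, and so $h_v(x)\to1$. For $0<x_1\le\e/2$ the Gaussian probability in (ii) also tends to $1$.

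Let $x_1>\e/2$. Since $|x'|>1$, that probability is at least $\frac12$, so an additive error $o(1)$ suffices. Let $B'$ be the projection of $B$ on $v^\perp$, let $S$ be the first time at which $B\cdot\hat v=0$, and put $Y=B'_S$. The time $S$ is independent of $B'$, and $kS/x_1\to1$ in probability. So the law of $Y$ is within $o(1)$, in total variation, of that of $x'+\sqrt{x_1/k}\,Z$. If $|Y|\le1$, the path hits $D$.

For the converse, let $a=2^{-i}\in[k^{-3/10},1]$. Outside an event of probability $Ce^{-cka}$, all times at which $|B_s\cdot\hat v|\le a$ lie within $2a/k$ of $S$. Outside an event of probability $Ce^{-cka^3}$, we have $|B'_s-Y|\le a^2/8$ throughout that time interval. Summing over $i$, we find that with probability $1-o(1)$,
\[
|B'_s-Y|\le k^{-3/5}+\tfrac12(B_s\cdot\hat v)^2\qquad\text{whenever }|B_s\cdot\hat v|\le1 .
\]
Points of $D$ satisfy $|z'|\le1-\frac12(z\cdot\hat v)^2$. So on this event the path avoids $D$ if $|Y|>1+k^{-3/5}$. Finally
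\[
P[1<|Y|\le1+k^{-3/5}]\le Ck^{-3/5}\sqrt{k/x_1}+o(1)\to0 .
\]
The proof of Theorem \ref{T3} is complete. \qed

\section{Quoted results}

{\bf Theorem A.1} (see \cite[Section 4]{U}).

{\it {\rm(i)} Let $d=2$. Then $e_A(z)=\log|z|+O(1)$ for $|z|\ge2$. As $r\to\infty$, uniformly for $x\in\Om_A\cap U(r)$,
\[
P_x[\tau_r<\sigma_A]=e_A(x)/(\log r+O(1)).
\]

{\rm(ii)} Let $d\ge3$ and fix $x$ with $|x|>1$. Then $P_x[\sigma_D\in ds]/ds\asymp s^{-d/2}$ as $s\to\infty$.}

\medskip\noindent
{\bf Theorem A.2} (\cite{GyS}, in particular Lemma 3.20 and Theorem 5.11). {\it Let $\Om$ be an unbounded inner uniform domain with inner distance $\varrho$. For $x\in\Om$ and $R>0$ there is a point $x_R$ with $\varrho(x,x_R)\le R$ and $\operatorname{dist}(x_R,\partial\Om)\ge cR$. There is a positive harmonic function $\phi$ on $\Om$ such that $V(x,R)=\int_{\varrho(x,\cdot)<R}\phi^2$ satisfies $V(x,2R)\le CV(x,R)$, and such that the Dirichlet heat kernel of $\Om$ is bounded above and below by expressions of the form
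\[
\frac{c_1\,\phi(x)\phi(z)}{\sqrt{V(x,\sqrt s)V(z,\sqrt s)}}\,e^{-c_2\varrho(x,z)^2/s}\qquad(s>0,\ x,z\in\Om).
\]}

\medskip\noindent
{\bf Theorem A.3} (\cite{B,D1,D2}). {\it Let $\zeta(z)$, $z>0$, be the decreasing solution of $\zeta\zeta'^2=(1-z^2)/z^2$ with $\zeta(1)=0$, and put $y=\nu^{2/3}\zeta$. As $\nu\to\infty$, uniformly for $z>0$,
\[
K_{i\nu}(\nu z)=\frac{\pi e^{-\pi\nu/2}}{\nu^{1/3}}\Big(\frac{4\zeta}{1-z^2}\Big)^{1/4}\big\{\Ai(-y)+O(\nu^{-1}\mathcal E(y))\big\},
\]
where $\mathcal E(y)=\Ai(-y)$ for $y\le0$ and $\mathcal E(y)=(1+y)^{-1/4}$ for $y>0$. At the $j$-th largest zero $z$ one has $y^{3/2}=a_j^{3/2}+O(1/\nu)$, uniformly in $j$. In particular, for $\xi/\nu\ge1+c$,
\[
K_{i\nu}(\xi)\sim\sqrt{\pi/2}\,(\xi^2-\nu^2)^{-1/4}\exp\big\{-\sqrt{\xi^2-\nu^2}-\nu\arcsin(\nu/\xi)\big\}.
\]}

The last statement combines the classical formula for the resolvent on the sphere with Stirling's formula and the asymptotics of conical functions \cite[\S14.20]{N}. For $d=2$ it is elementary.

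\medskip\noindent
{\bf Theorem A.4.} {\it The Green function of $-\Delta_{S^{d-1}}+\mu^2+\nu^2$, at angular distance $\pi-\psi$ from its pole, is
\[
G_\nu(\psi)=\frac{|\Gamma(\mu+i\nu)|^2}{(4\pi)^{\mu+1/2}\,\Gamma(\mu+\frac12)}\;{}_2F_1\big(\mu+i\nu,\mu-i\nu;\mu+\tfrac12;\sin^2\tfrac\psi2\big).
\]
Put $\Psi(s)=\int_{S^{d-2}}e^{s(\omega_1-1)}d\omega$, which means $1+e^{-2s}$ if $d=2$. As $\nu\to\infty$, uniformly for $0\le\psi\le\pi/2$,
\[
(2\pi)^{d/2}\,\frac{2\nu\sinh\pi\nu}{\pi^2}\,G_\nu(\psi)\sim\frac1\pi\Big(\frac{\nu^2\psi}{2\pi\sin\psi}\Big)^\mu e^{\nu\psi}\,\Psi(\nu\psi).
\]}

\end{document}
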